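# Solitary waves in a slowly varying trap beyond the Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear Schrödinger equation with a potential $W(\epsilon x)$, which may be confining. A stable solitary wave with mechanical energy of order one was known to persist for times of order $\epsilon^{-1}$, or $\epsilon^{-1}|\log\epsilon|$ for bounded $W$. For exact solitary-wave data we reach time $\epsilon^{-2}$, with $L^2$ error $O(\epsilon^2)$. For an open set of prepared data we reach time $\epsilon^{-N}$ for every $N$, and $e^{c/\epsilon}$ in the analytic case. For the one-dimensional cubic equation we reach time $\epsilon^{-2}$ for all data within $O(\epsilon)$ of a soliton. We make no assumption about internal modes, embedded eigenvalues or resonances.

## 1. Introduction

We study
$$i\partial_t\psi=-\Delta\psi+V\psi-f(\psi),\qquad V(x)=W(\epsilon x),\quad x\in\mathbb R^d. \tag{1}$$
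Let $\eta$ be a stable ground state of the equation with $V=0$, and let
$$S_{a,p,\gamma}u(x)=e^{ip\cdot(x-a)+i\gamma}u(x-a).$$
Suppose that $\psi(0)$ is within $\epsilon_0$ of $S_{a_0,p_0,\gamma_0}\eta$. We ask how long $\psi$ remains close to a solitary wave whose parameters obey Newton's equations.

### Previous results

For convex confining $W$, Jonsson, Fröhlich, Gustafson and Sigal [JFGS] proved an error bound $O(\epsilon+\epsilon_0)$ in the energy norm for
$$t\le c\big(\epsilon\sqrt{\epsilon_h}+(\epsilon+\epsilon_0)^2\big)^{-1}.$$
Here $\epsilon_h\gtrsim\epsilon$ bounds the mechanical energy. This time is of order $\epsilon^{-1}$ at energies of order one, and never exceeds order $\epsilon^{-3/2}$.

For bounded $W$, the time $\epsilon^{-1}$ of [FGJS] was extended by a logarithm by Abou Salem [A]. Holmer and Zworski [HZ] and Datchev and Ventura [DV] obtained the error $\epsilon^{-\theta}(\epsilon_0+\epsilon^2)$ for $t\le c\theta\epsilon^{-1}|\log\epsilon|$, for the one-dimensional cubic and the Coulomb–Hartree equations. The recent cubic–quintic result [AC] also concerns times of order $\epsilon^{-1}$.

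Longer times are known when radiation can escape to infinity. Gang and Sigal [GS] treat solitons near the minimum of a decaying potential. Bambusi and Maspero [BM] reach all polynomial times for a slow soliton in a small Schwartz potential $\epsilon V(x)$, assuming no internal modes or threshold resonances. These arguments use dispersive decay, which fails in a trap. I know of no result beyond $\epsilon^{-1}|\log\epsilon|$ for an anharmonic trap at energy of order one.

### Hypotheses

Write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\omega(u,v)=\langle iu,v\rangle$. Let $\|\cdot\|$ be the $L^2$ norm. The energy space $H^1_V$ has norm $\|u\|_V^2=\|u\|_{H^1}^2+\int V|u|^2$. Derivatives of nonlinear maps are real derivatives.

**(W)** $W\ge0$ is smooth, and each of its derivatives is bounded on each sublevel set of $W$. For some $r\ge2$, $|\nabla W|\le C(1+W)^{1-1/r}$.

This includes all smooth potentials in the class of [JFGS], with $r$ the maximum of $2$ and their growth rate. It also includes nonnegative $C_b^\infty$ potentials. Convexity is not required.

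**(F)** $f(\psi)=f_0(\psi)+(\Phi*|\psi|^2)\psi$. Here $f_0(u)=g(|u|^2)u$, with $g$ real and smooth on $(0,\infty)$, and
$$|f_0^{(j)}(u)|\le C_j|u|^{2-j}\quad(0<|u|\le1,\ j\ge0),\qquad |f_0''(u)|\le C|u|^{s-1}\quad(|u|\ge1)$$
for some $s\ge2$, with $s=2$ if $d=3$. The kernel $\Phi=\Phi_1+\Phi_2$ is real and radial, $\Phi_1\in L^2$ has compact support, and $\Phi_2$ is bounded and tends to $0$ at infinity. If $d\ge4$, we require $f_0=0$ and $\Phi_1=0$.

**(G)** For a fixed $\mu>0$, $\eta\in H^1\cap C_0$ is a positive radial solution of $-\Delta\eta+\mu\eta=f(\eta)$. The operator $\mathcal L=-\Delta+\mu-f'(\eta)$ has kernel $\operatorname{span}_{\mathbb R}\{\partial_j\eta,i\eta\}$. The real radial solution $\zeta$ of $\mathcal L\zeta=-\eta$, that is $\zeta=\partial_\mu\eta$, satisfies $\langle\zeta,\eta\rangle>0$. With $Z=\operatorname{span}_{\mathbb R}\{\partial_j\eta,ix_j\eta,i\eta,\zeta\}$, there is $c_*>0$ such that
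$$\langle\mathcal Lw,w\rangle\ge c_*\|w\|_{H^1}^2\quad\text{whenever }\omega(w,Z)=0. \tag{2}$$

These are the orbital stability conditions used in [FGJS, JFGS]. Both (F) and (G) hold for $|\psi|^\varsigma\psi$ with $1\le\varsigma<4/d$ [W, Kw], and for the Coulomb–Hartree equation in $\mathbb R^3$ [L, DV].

The **analytic case** means that, in addition, $g$ is real analytic near $[0,\infty)$ and $W$ has a bounded holomorphic extension to a complex neighbourhood of fixed width of each sublevel set. The condition on $W$ is automatic if $W$ is real analytic and confining.

As in [JFGS], we take as given a global solution $\psi\in C(\mathbb R;H^1_V)\cap C^1(\mathbb R;(H^1_V)^*)$ conserving the energy
$$H(\psi)=\tfrac12\int(|\nabla\psi|^2+V|\psi|^2)-F(\psi),\qquad F'=f.$$

### Results

Let $\sigma=(a,p,\gamma,m)$, where $\mu+m$ is the modulated frequency. Newton's vector field is
$$X_0(\sigma)=\big(2p,\ -\nabla V(a),\ \mu+m+|p|^2-V(a),\ 0\big).$$
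Fix $E_0,C_0>0$, and let $\sigma_0=(a_0,p_0,\gamma_0,0)$ satisfy $|p_0|^2+V(a_0)\le E_0$. Throughout, (W), (F) and (G) hold and $\epsilon$ is sufficiently small. Constants are independent of $\epsilon$, $\epsilon_0$, $\delta$, $\sigma_0$ and $\psi$.

**Theorem 1.** *Suppose $\|\psi(0)-S_{a_0,p_0,\gamma_0}\eta\|_V\le\epsilon_0\le C_0\epsilon$. Put*
$$\delta=\epsilon_0+\epsilon^2,\qquad \ell(t)=\delta\min\{(1+t)^{1/2},(1+\epsilon t)^{r/2}\}.$$
*Let (i) $T=c/\delta$ in general, or (ii) $T=c/\epsilon^2$ if $d=1$ and $f(\psi)=2|\psi|^2\psi$. Then there is a $C^1$ curve $\sigma(t)$ with $|\sigma(0)-\sigma_0|\le C\delta$ such that, on $[0,T]$,*
$$\|\psi-S_{a,p,\gamma}\eta\|+|m|\le C\delta,\qquad \|\psi-S_{a,p,\gamma}\eta\|_V\le C\ell,\qquad |\dot\sigma-X_0(\sigma)|\le C(\epsilon^2+\ell^2).$$

For $t\le c/\delta$ we have $\ell(t)\lesssim\epsilon$ if $r=2$, and also for every $r$ if $\epsilon_0\lesssim\epsilon^2$. In these cases the full conclusion of [JFGS] holds up to time $c/(\epsilon_0+\epsilon^2)$, at all bounded energies.

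**Theorem 2.** *Let $\rho=\epsilon^N$ for any fixed integer $N\ge5$, or, in the analytic case, $\rho=e^{-c_1/\epsilon}$ for a small $c_1>0$. There are a family $\Psi(\sigma)\in H^1_V$ and a vector field $X$ satisfying*
$$\|\Psi(\sigma)-S_{a,p,\gamma}\eta\|_V\le C(|m|+\epsilon^2),\qquad |X-X_0|\le C\epsilon^2,$$
*with the following property. If $\sqrt\rho\le\delta\le C_0\epsilon$ and $\|\psi(0)-\Psi(\sigma_0)\|_V\le\delta$, then on*
$$0\le t\le \frac{c}{\delta+\epsilon^{3/2}\delta^{1/4}}$$
*there is a $C^1$ curve $\sigma(t)$ with $|\sigma(0)-\sigma_0|\le C\delta$ and*
$$\|\psi-\Psi(\sigma)\|+\|\psi-\Psi(\sigma)\|_V^2+|\dot\sigma-X(\sigma)|\le C\delta,$$
$$|m|+\big||p|^2+V(a)-|p_0|^2-V(a_0)\big|\le C(\delta+\epsilon^2).$$

Take $\delta=\sqrt\rho$, with $N\ge8$ in the smooth case. We obtain an open set of data whose solutions stay within $O(\epsilon^2)$ of a solitary wave **in the energy norm** up to time $\rho^{-1/8}$. This is an arbitrary power of $1/\epsilon$, and is $e^{c/\epsilon}$ in the analytic case.

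**Limitations.** We use more than the three derivatives of $W$ assumed in [JFGS], and the concrete class (F) in place of their abstract one. For $\epsilon_0$ comparable to $\epsilon$, we gain time only in the cubic case. As in [JFGS], the parameters solve Newton's equations up to a small error. We do not claim that they shadow a single classical trajectory.

### Method

The Lyapunov functional of the earlier papers is the energy of the remainder. Its estimate loses a constant factor in each time interval of length $1/\epsilon$. We use instead the number of Bogoliubov quasi-particles. Far from the soliton this is the mass of the remainder, which the potential cannot change. Near the soliton we correct it to all orders, using only the gap given by (2).

The slow-manifold iteration follows ideas of Neishtadt [N] and MacKay [M]; see also [KW]. Its first step is essentially the corrector of [HZ]. Section 4 adapts the idea of superadiabatic projections [Ne]. Adiabatic invariants were used for normal stability of finite-dimensional slow manifolds in [BH]. The use of the Lax spectrum for $L^2$ stability is inspired by [MP, KoT].

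## 2. Notation and an iteration lemma

Let
$$\Omega=\{z=(q,p,\nu):\ |p|^2+W(q)<E_0+2,\ |\nu|<\Lambda\}.$$
The constant $\Lambda$ is specified in Section 5. Let $L^2_\kappa$ and $H^1_\kappa$ be the spaces with weight $e^{\kappa\langle x\rangle}$. Put
$$R_q(x)=W(q+\epsilon x)-W(q)-\epsilon x\cdot\nabla W(q).$$
By (W), $(1+W)^{1/r}$ is Lipschitz. Hence, uniformly on $\Omega$, all derivatives of $W$ are bounded at bounded distance from $q$, and
$$|R_q|+|\partial_qR_q|\lesssim\epsilon^2\langle x\rangle^r. \tag{3}$$

Fix a smooth cutoff $0\le\chi_0\le1$, equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Set $\chi(x)=\chi_0(\epsilon x/c_0)$. Then $|\chi R_q|\le Cc_0^2$. The constant $c_0$ is chosen small enough for two Neumann series below, and this choice depends only on $f,\eta,W,E_0$.

A quantity is *negligible* if it is $O(\epsilon\rho)$. We may decrease $c_1$ finitely many times, so every $O(e^{-c/\epsilon})$ error below is negligible.

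An $\epsilon$-dependent Banach-space-valued map of $z\in\Omega$, and possibly of a Banach space variable $y$, is *regular* if the following holds on each ball in $y$, for small $\epsilon$.

- In the smooth case, each derivative is bounded uniformly in $\epsilon$.
- In the analytic case, the map has a uniformly bounded holomorphic extension to the product of the complexified ball and the complex $\theta$-neighbourhood $\Omega_\theta$ of $\Omega$. Here $\theta>0$ is independent of $\epsilon$ and of the ball.

**Lemma 3.** *Let $\mathcal F_0,\mathcal F_1$ be regular. Let $\mathcal M_z$ be a regular family of linear isomorphisms with uniformly bounded inverses. Then there is a regular $y(z)$ such that*
$$\mathcal M_zy-\mathcal F_0(z)-\epsilon\mathcal F_1(z,y,\partial_zy)$$
*is negligible in $C^1(\Omega)$.*

*Proof.* The family $\mathcal M_z^{-1}$ is regular, after reducing $\theta$ in the analytic case. So we may assume $\mathcal M_z=1$. Write $jy=(y,\partial_zy)$ and define
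$$y_0=\mathcal F_0,\qquad y_{l+1}=\mathcal F_0+\epsilon\mathcal F_1(z,jy_l).$$
The defect of $y_l$ is $y_l-y_{l+1}$.

In the smooth case, induction and the mean value formula show that $y_l$ and $\epsilon^{-l-1}(y_{l+1}-y_l)$ are regular. Take $l=N$.

In the analytic case, let $\|\cdot\|_\theta$ be the supremum over $\Omega_\theta$. Choose $\theta,B$ with $\|jy_0\|_\theta\le B$. Let $A$ bound $\mathcal F_1$ and its Lipschitz constant in $jy$, for $z\in\Omega_\theta$ and $\|jy\|\le B+1$. Put $\theta_l=\theta-4A\epsilon l$. Cauchy's estimate gives $\|jy\|_{\theta_{l+1}}\le(2A\epsilon)^{-1}\|y\|_{\theta_l}$. By induction,
$$\|y_{l+1}-y_l\|_{\theta_l}\le2^{-l}A\epsilon,\qquad \|jy_{l+1}-jy_l\|_{\theta_{l+1}}\le2^{-l-1}.$$
In particular $jy_l$ stays in the ball of radius $B+1$. Take $l=\lfloor\theta/(8A\epsilon)\rfloor$. On $\Omega_{\theta/2}$ the function $y_l$ is bounded and its defect is $O(e^{-c/\epsilon})$. Cauchy's estimate gives the $C^1$ bound. ∎

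## 3. An almost invariant manifold

The function $g(\eta^2)+\Phi*\eta^2$ tends to zero at infinity. The comparison principle therefore gives
$$e^{-b'|x|}\lesssim\eta\lesssim e^{-b|x|}\qquad\text{whenever }0<b<\sqrt\mu<b'.$$
Let $\mathcal X_b$ be the space of continuous functions with $\sup e^{b|x|}|u|<\infty$, and let $\mathcal X_b^2=(-\Delta+\mu)^{-1}\mathcal X_b\subset H^2$. The kernel of $(-\Delta+\mu)^{-1}$ and its gradient are integrable against $e^{b|x|}$. Thus $u,\nabla u\in\mathcal X_b$ when $u\in\mathcal X_b^2$. The equations for $\eta$ and $\nabla\eta$ show that both lie in $\mathcal X_b^2$.

The coefficients of $f'(\eta)$ decay, so $f'(\eta):\mathcal X^2_b\to\mathcal X_b$ is compact by Arzelà–Ascoli. Hence $\mathcal L:\mathcal X_b^2\to\mathcal X_b$ is Fredholm of index zero. By symmetry, its range is the annihilator of its kernel. In particular $\zeta\in\mathcal X_b^2$ for every $b<\sqrt\mu$. Since $\langle x_j\eta,\partial_l\eta\rangle=-\frac12\delta_{jl}\|\eta\|^2$ and $\langle\zeta,\eta\rangle\ne0$, the map
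$$(v,\beta,\tau)\mapsto\mathcal Lv+\beta\cdot x\,\eta-i\tau\zeta \tag{4}$$
is an isomorphism from $\{v\in\mathcal X_b^2:v\perp\ker\mathcal L\}\times\mathbb R^d\times\mathbb R$ onto $\mathcal X_b$.

Let $k=N+1$ in the smooth case and $k=2$ in the analytic case. Put $b_0=\sqrt\mu/2$, and fix $b,b'$ with $kb-(k-1)b'\ge b_0$. Then
$$\eta^{1-j}e^{-jb|x|}\lesssim e^{-b_0|x|},\qquad 0\le j\le k. \tag{5}$$

In the analytic case put $\tilde f=f$. In the smooth case, define $\tilde f$ by replacing $f_0(\eta(x)+u)$ with its Taylor polynomial of degree $k$ in $u$. For bounded $u$ we have, pointwise,
$$|(f-\tilde f)(\eta+u)|\lesssim\eta^{1-k}|u|^{k+1},\qquad |(f'-\tilde f')(\eta+u)|\lesssim\eta^{1-k}|u|^k. \tag{6}$$
For $|u|\le\eta/2$ this is Taylor's theorem. For $|u|>\eta/2$, each term separately obeys the bound, by (F).

Let $\mathcal K_\kappa$ be the Banach algebra of operators $B$ such that $e^{\kappa\langle x\rangle}Be^{\kappa\langle x\rangle}$ is bounded on $L^2$. By (5), or by the convergent Taylor series in the analytic case, the maps
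$$u\mapsto\tilde f(\eta+u)\in\mathcal X_b,\qquad u\mapsto\tilde f'(\eta+u)-\Phi*|\eta+u|^2\in\mathcal K_{b_0/2} \tag{7}$$
are analytic near $0\in\mathcal X_b$. The operators $\tilde f'(\eta+u)$ are symmetric.

**Proposition 4.** *There is a regular map $(v,\beta,\tau):\Omega\to\mathcal X_b^2\times\mathbb R^d\times\mathbb R$ with the following property. Put*
$$U=\eta+\epsilon\nu\zeta+\epsilon^2v,\qquad \phi_z=\epsilon\nu+R_q+\epsilon^2\beta\cdot x,$$
$$D=2p\cdot\partial_q+(\epsilon\beta-\nabla W(q))\cdot\partial_p+\tau\partial_\nu.$$
*Then $\mathcal R_z=(-\Delta+\mu+\phi_z)U-f(U)-i\epsilon DU$ is negligible in $C^1(\Omega;L^2_{b/2})$.*

*Proof.* In $\mathcal R_z$, replace $f$ by $\tilde f$, $R_q$ by $\chi R_q$, and $\epsilon^4(\beta\cdot x)v$ by $\epsilon^4\chi(\beta\cdot x)v$. For regular $(v,\beta,\tau)$ these changes are negligible, by (3), (5) and (6).

Write $u=\nu\zeta+\epsilon v$ and
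$$f_2(u)=\epsilon^{-2}\big(\tilde f(\eta+\epsilon u)-f(\eta)-\epsilon f'(\eta)u\big).$$
The map $f_2$ is regular by (7). Since $\mathcal L\zeta=-\eta$, the modified residual divided by $\epsilon^2$ equals
$$\begin{aligned}&\big[\mathcal Lv+\beta\cdot x\,\eta-i\tau\zeta+\chi R_qv\big]+\epsilon^{-2}\chi R_q(\eta+\epsilon\nu\zeta)\\&\qquad+\nu u-f_2(u)+\epsilon\big[\nu\beta\cdot x\,\zeta+\beta\cdot(\epsilon x\chi)v-iDv\big].\end{aligned}$$
For small $c_0$ the first bracket is a regular, uniformly invertible perturbation of (4). The next term is regular. The expression $\nu u-f_2(u)$ is its value at $v=0$ plus $\epsilon$ times a regular map. The last bracket is regular because $\epsilon x\chi$ is bounded. Apply Lemma 3 with $y=(v,\beta,\tau)$. ∎

## 4. The adiabatic invariant

Let $\mathcal L_z=-\Delta+\mu+\phi_z-f'(U)$.

**Proposition 5.** *For all small $\kappa>0$ there are symmetric real-linear operators $K_z$ such that $K_z$ and $\epsilon^{-1}\partial_zK_z$ are continuous in $z$ and uniformly bounded, both from $L^2$ to $L^2_\kappa$ and on $H^1$. The form $Q_z(w)=\|w\|^2+\langle K_zw,w\rangle$ has the following properties.*

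*(a) $Q_z(w)\simeq\|w\|^2$ if $\omega(w,e)=O(\epsilon\|w\|\|e\|)$ for all $e\in Z$.*

*(b) For $w\in H^1$,*
$$2\langle w,if'(U)w\rangle-2\langle K_zw,i\mathcal L_zw\rangle+\epsilon\langle(DK_z)w,w\rangle=O(\rho\|w\|^2). \tag{8}$$

The left side of (8) is the derivative of $Q_z(w)$ along $i\dot w=\mathcal L_zw$, $\dot z=\epsilon Dz$.

*Proof.* Complexify by sending $w$ to $\vec w=(w,\bar w)\in L^2(\mathbb R^d;\mathbb C^2)$, with Hermitian product $(\cdot,\cdot)$. Let $\mathbf L$ be the self-adjoint complexification of $\mathcal L$. Put $J=\operatorname{diag}(1,-1)$ and $\mathcal H=J\mathbf L$, with domain $H^2$. Then $i\dot w=\mathcal Lw$ becomes $i\partial_t\vec w=\mathcal H\vec w$.

We also write $Z$ for its complexification. From $\mathcal L(ix_j\eta)=-2i\partial_j\eta$ and $\mathcal L\zeta=-\eta$ we get $\mathcal HZ\subset Z$ and $\mathcal H^2Z=0$. Since $\omega$ is nondegenerate on $Z$,
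$$H^1=Z\oplus\mathfrak h,\qquad \mathfrak h=\{u\in H^1:(Ju,Z)=0\}.$$
By (2), $(u,u')_{\mathbf L}=(\mathbf Lu,u')$ makes $\mathfrak h$ a Hilbert space.

**Step 1: the resolvent.** Choose $x_0$ so large that
$$H_\infty=-\Delta+\mu-1_{|x|>x_0}\,\Phi*\eta^2\ge\mu/2.$$
Then $\mathcal H_\infty=JH_\infty$ is self-adjoint, and $B_\infty=\mathcal H-\mathcal H_\infty\in\mathcal K_{b_0/2}$ is compact from $H^2$ to $L^2$.

Fix $0<\lambda_0<\min(c_*,\mu/2)$ and let $\operatorname{Re}\lambda=\lambda_0$. Then $\mathcal H-\lambda$ is Fredholm of index zero. If $\mathcal Hu=\lambda u$, then $\lambda^2(Ju,e)=(Ju,\mathcal H^2e)=0$ for $e\in Z$. So $u\in\mathfrak h$, and
$$c_*\|u\|^2\le(\mathbf Lu,u)=\lambda_0(Ju,u)\le\lambda_0\|u\|^2.$$
Thus $u=0$, and $G(\lambda)=(\mathcal H-\lambda)^{-1}$ exists on the whole line.

Since $\mathcal H$ is a bounded perturbation of $\mathcal H_\infty$, we have $\|G(\lambda)\|\lesssim|\lambda|^{-1}$ and $\|G(\lambda)\|_{L^2\to H^2}\lesssim1$ on this line. Conjugation by $e^{\theta\langle x\rangle}$ changes $\mathcal H$ by $O(|\theta|)$ as an operator from $H^2$ to $L^2$. A Neumann series (the Combes–Thomas argument) therefore gives, for small $\kappa\le b_0/4$,
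$$\|G(\lambda)\|_{L^2_\theta\to L^2_\theta}\lesssim|\lambda|^{-1},\qquad|\theta|\le2\kappa. \tag{9}$$
The same holds for $G_\infty=(\mathcal H_\infty-\lambda)^{-1}$.

**Step 2: the sign of the frequency.** Define
$$\Gamma_0=\frac1\pi\int_{\operatorname{Re}\lambda=\lambda_0}G(\lambda)\,|d\lambda|$$
as a strong limit of symmetric truncations. For a self-adjoint operator $A$ with $\lambda_0$ in its resolvent set, the corresponding integral is $\operatorname{sgn}(A-\lambda_0)$. For $\mathcal H_\infty$ it is therefore $J$. By (9) and the identity $G=G_\infty-GB_\infty G_\infty$, the limit $\Gamma_0$ exists and
$$\Gamma_0-J\in\mathcal K_{2\kappa}. \tag{10}$$
It commutes with $G$, hence with $\mathcal H$. On $Z$ we have $G=-\lambda^{-1}-\lambda^{-2}\mathcal H$, so $\Gamma_0=-1$ there.

Define a self-adjoint operator $\Theta$ on $\mathfrak h$ by $(\mathbf L\Theta u,u')=(Ju,u')$ for $u'\in\mathfrak h$. Then $\|\Theta\|\le1/c_*$. Both sides vanish for $u'\in Z$, so $\mathcal H\Theta=1$ on $\mathfrak h$. Thus $G$ restricts to the resolvent of the self-adjoint operator $\Theta^{-1}$, whose spectrum avoids $(-c_*,c_*)$. Hence $\Gamma_0=\operatorname{sgn}\Theta$ on $\mathfrak h$. By density, $\Gamma_0^2=1$.

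For $u\in\mathfrak h$ we have $(J\Gamma_0u,u)=(|\Theta|u,u)_{\mathbf L}$. The Cauchy–Schwarz inequality gives, for $u'\in\mathfrak h$,
$$|(Ju,u')|^2=|(\Theta u,u')_{\mathbf L}|^2\le(J\Gamma_0u,u)(J\Gamma_0u',u')\lesssim(J\Gamma_0u,u)\|u'\|^2.$$
Let $u'$ be the projection of $Ju$ onto $\mathfrak h$ along $Z$. Then $(Ju,u')=\|u\|^2$ and $\|u'\|\lesssim\|u\|$. Therefore
$$(J\Gamma_0u,u)\simeq\|u\|^2,\qquad u\in\mathfrak h. \tag{11}$$

**Step 3: the commutator equation.** Call an operator *odd* if it anticommutes with $\Gamma_0$. The odd part of $B$ is $B^o=\frac12(B-\Gamma_0B\Gamma_0)$. Let $\mathfrak A$ be the Banach algebra of operators $Y\in\mathcal K_\kappa$ that preserve $H^2$ and satisfy $[\mathcal H,Y]\in\mathcal K_\kappa$, with the graph norm. For odd $B\in\mathcal K_\kappa$ set
$$\mathcal TB=\frac1{2\pi}\int G(\lambda)BG(\lambda)\,|d\lambda|\ \Gamma_0.$$
By (9) the integral converges absolutely in $\mathcal K_\kappa$, and $\mathcal TB$ is odd. On $H^2$ we have $[\mathcal H,GBG]=BG-GB$. Since $\mathcal H$ is closed, $\mathcal TB$ preserves $H^2$ and
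$$[\mathcal H,\mathcal TB]=\tfrac12[B,\Gamma_0]\Gamma_0=B.$$
So $\mathcal T$ maps the odd part of $\mathcal K_\kappa$ boundedly into $\mathfrak A$.

**Step 4: correction to all orders.** Let
$$\tilde{\mathcal L}_z=-\Delta+\mu+\epsilon\nu+\chi(R_q+\epsilon^2\beta\cdot x)-\tilde f'(U).$$
By (7), $J$ times its complexification has the form
$$\mathcal H_z=\mathcal H+\mathcal V_z,\qquad\mathcal V_z=J\varphi_z+\epsilon B_z.$$
Here $B_z$ is regular in $\mathcal K_\kappa$, and $\varphi_z$ is the scalar function
$$\varphi_z=\epsilon\nu+\chi(R_q+\epsilon^2\beta\cdot x)-\Phi*(|U|^2-\eta^2).$$
Both $\varphi_z$ and $\epsilon^{-1}\langle x\rangle^{-2}\varphi_z$ are regular in $L^\infty$, and $\|\varphi_z\|_\infty\le Cc_0^2+O(\epsilon)$. Since $J\varphi_z$ commutes with $J$, (10) shows that
$$\epsilon^{-1}[\mathcal V_z,\Gamma_0]=\epsilon^{-1}[J\varphi_z,\Gamma_0-J]+[B_z,\Gamma_0]$$
is regular in $\mathcal K_\kappa$.

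For odd $y(z)\in\mathcal K_\kappa$ put
$$Y=\epsilon\mathcal Ty,\qquad\Gamma=Y+\Gamma_0(1-Y^2)^{1/2},\qquad\mathcal E=[\mathcal H_z,\Gamma]-i\epsilon D\Gamma.$$
The square root is defined by its power series in $\mathbb C1+\mathfrak A$. Since $Y$ is odd, $\Gamma^2=1$. The derivations $[\mathcal H,\cdot]$ and $D$ preserve parity, so
$$\epsilon^{-1}\mathcal E^o=y+[\mathcal V_z,\mathcal Ty]^o+\epsilon^{-1}[\mathcal V_z,\Gamma_0]^o+\epsilon^{-1}\big[\mathcal V_z,\Gamma_0((1-Y^2)^{1/2}-1)\big]^o-i\epsilon\mathcal TDy.$$
For small $c_0$ the first two terms form a regular, uniformly invertible linear map of $y$. The third term is regular. The last two are $\epsilon$ times regular maps. Lemma 3 gives a regular $y$ for which $\mathcal E^o$ is negligible.

Applying the derivation $[\mathcal H_z,\cdot]-i\epsilon D$ to $\Gamma^2=1$ gives $\mathcal E\Gamma+\Gamma\mathcal E=0$. Hence, in operator norm,
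$$\mathcal E=\tfrac12(\mathcal E-\Gamma\mathcal E\Gamma)=\mathcal E^o+O(\epsilon\|\mathcal E\|).$$
So $\mathcal E$ itself is negligible.

**Step 5: conclusion.** Define $Q_z(w)=\frac12\operatorname{Re}(J\Gamma\vec w,\vec w)$. The corresponding $K_z$ is induced by the self-adjoint part of $J(\Gamma-J)\in\mathcal K_\kappa$. An operator with bounded commutator with $\mathcal H$ is bounded on $H^2$, and so is its adjoint. By interpolation both are bounded on $H^1$. Since $\epsilon^{-1}(\Gamma-\Gamma_0)$ is regular in $\mathfrak A$, the stated bounds on $K_z$ follow.

Part (a) follows from (11), density, and $\Gamma=\Gamma_0+O(\epsilon)$.

For (b), replace $f'$ and $\mathcal L_z$ by $\tilde f'$ and $\tilde{\mathcal L}_z$. This changes the left side of (8) by $O(\rho\|w\|^2)$, by (3), (5), (6) and the bound $K_z:L^2\to L^2_\kappa$. For $w\in H^2$, the identity $\mathcal H_z^*J=J\mathcal H_z$ shows that the modified expression equals
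$$\tfrac12\operatorname{Re}\big(J(\epsilon D\Gamma+i[\mathcal H_z,\Gamma])\vec w,\vec w\big)=\tfrac12\operatorname{Re}(iJ\mathcal E\vec w,\vec w)=O(\rho\|w\|^2).$$
Density extends this to $H^1$. ∎

## 5. Proof of Theorem 2

### Modulation

For $\sigma=(a,p,\gamma,m)$ with $z=(\epsilon a,p,m/\epsilon)\in\Omega$, write $S=S_{a,p,\gamma}$ and define
$$\Psi(\sigma)=SU(z),\qquad X=X_0+\epsilon^2(0,\beta,0,\tau).$$
These satisfy the first two bounds in Theorem 2. For any curves $\sigma(t)$ and $u(t)$, direct calculation gives
$$S^{-1}(i\partial_t+\Delta-V)Su=(i\partial_t+\Delta-\mu-\phi_z-\mathcal G)u, \tag{12}$$
where
$$\alpha=\dot\sigma-X(\sigma),\qquad\mathcal G=i\alpha_a\cdot\nabla+\alpha_p\cdot x+\alpha_\gamma-p\cdot\alpha_a.$$
When $\alpha=0$ we have $\dot z=\epsilon Dz$. Write $\partial=\partial_\sigma$. By (12) and Proposition 4,
$$\mathcal R:=H'(\Psi)-iX\cdot\partial\Psi=S\mathcal R_z,\qquad\|\mathcal R\|+\|\partial\mathcal R\|_{H^{-1}}\lesssim\rho. \tag{13}$$

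The components of $S^{-1}\partial\Psi$ in the directions $a,p,\gamma,m$ are
$$-\nabla U-ipU+\epsilon^3\partial_qv,\qquad ixU+\epsilon^2\partial_pv,\qquad iU,\qquad\zeta+\epsilon\partial_\nu v. \tag{14}$$
They are bounded in $H^1\cap L^2_\kappa$ and lie within $O(\epsilon)$ of a basis of $Z$. So the matrix $\omega(\partial_l\Psi,\partial_j\Psi)$ is uniformly invertible. The second derivatives of $\Psi$ are bounded in $L^2$; note that $\partial_m^2U=\partial_\nu^2v$.

We seek a decomposition
$$\psi=\Psi(\sigma)+\xi,\qquad\xi=Sw,\qquad\omega(\xi,\partial_j\Psi)=0\ \text{ for all }j. \tag{15}$$
At $t=0$ and $\sigma=\sigma_0$ the orthogonality conditions hold up to $O(\delta)$. On $|\sigma-\sigma_0|<\Lambda\epsilon$ their Jacobian is within $O(\epsilon)$ of a fixed invertible matrix. The contraction principle gives a solution with $|\sigma(0)-\sigma_0|\le C_*\delta$, provided $\Lambda>C_*C_0$. For small $\epsilon$, the constant $C_*$ is determined by the limits of (14), so it is independent of $\Lambda$. We take $\Lambda=C_*C_0+2$. We also obtain $\|\xi(0)\|_V\lesssim\delta$.

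Call $[0,t_1]$ *good* if (15) holds on it with $\sigma\in C^1$, $z\in\Omega$, $\|\xi\|\le\epsilon^{1/2}$ and $\|\xi\|_V\le1$. The implicit function theorem continues the decomposition beyond the end of any good interval.

Put $\mathcal N=f(U+w)-f(U)-f'(U)w$ and $\Xi=\alpha\cdot\partial\Psi$. From (1), (12) and (13),
$$\dot\Psi=-iH'(\Psi)+i\mathcal R+\Xi,\qquad i\dot\xi=H''(\Psi)\xi-S\mathcal N+\mathcal R-i\Xi, \tag{16}$$
$$i\dot w=(\mathcal L_z+\mathcal G)w-\mathcal N+\mathcal R_z-iS^{-1}\Xi. \tag{17}$$

### Nonlinear estimates

Define
$$n(t)=\|\mathcal N\|_{L^2(|x|\le1/\epsilon)}+\|w\|^2+\rho,\qquad I(t)=\int_0^tn,\qquad\chi_1(x)=\chi_0(\epsilon x/2).$$
We claim that on a good interval
$$\|\mathcal N\|\lesssim\|w\|_{H^1}^2,\qquad\|\mathcal N\|_{L^2_{-\kappa}}\lesssim n,\qquad|\langle w,i\mathcal N\rangle|\lesssim n\|w\|, \tag{18}$$
$$n\lesssim\|w\|^2+\rho+\|w\|^{1/2}\|\chi_1w\|_6^{3/2}+\|w\|_{H^1}\|\chi_1w\|_6^2. \tag{19}$$
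If $d\ge4$, all terms arising from $f_0$ and $\Phi_1$ are absent, including the last two in (19).

The local part of $\mathcal N$ is $O(|w|^2+|w|^{s+1})$. The Hartree part is
$$(\Phi*|w|^2)(U+w)+2(\Phi*\operatorname{Re}\bar Uw)w.$$
We have $\|\Phi_2*|w|^2\|_\infty\lesssim\|w\|^2$, $\|\Phi_1*|w|^2\|_\infty\lesssim\|w\|_4^2$ and $\|\Phi*\operatorname{Re}\bar Uw\|_\infty\lesssim\|w\|$. Sobolev embedding gives the first bound in (18). The second follows by splitting at $|x|=1/\epsilon$.

For the third bound, use $\operatorname{Im}(\bar wf_0(U+w))=g(|U+w|^2)\operatorname{Im}(\bar wU)$ and $|f_0(U)|+|f_0'(U)|\lesssim|U|$. Together with the Hartree formula, these give
$$|\operatorname{Im}(\bar w\mathcal N)|\lesssim|U||w|(1+|w|^s).$$
The region $|x|>1/\epsilon$ therefore contributes $O(\rho\|w\|)$. On the remaining region use Cauchy–Schwarz.

Finally, on $|x|\le1/\epsilon$ we have $w=\chi_1w$ and $\Phi_1*|w|^2=\Phi_1*|\chi_1w|^2$. So (19) follows from
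$$\|\chi_1w\|_4^2\le\|w\|^{1/2}\|\chi_1w\|_6^{3/2},\qquad\big\||\chi_1w|^{s+1}\big\|\le\|\chi_1w\|_6^2\,\|w\|_{6(s-1)}^{s-1}.$$

### Estimates along the flow

**Lemma 6.** *Let $h(t)=H(\Psi(\sigma(t)))$ and $E(t)=|p|^2+V(a)$. On a good interval:*

*(a) $|\alpha|\lesssim n$.*

*(b) $\|\xi(t)\|\lesssim\delta+I(t)$.*

*(c) $\|\xi(t)\|_V^2\lesssim\delta^2+\|\xi(t)\|^2+|h(t)-h(0)|$, and $|h(t)-h(0)|\lesssim I(t)$.*

*(d) $|m(t)-m(0)|\lesssim\epsilon^2+\|\xi(t)\|^2$, and $|E(t)-E(0)|\lesssim\epsilon^2+\|\xi(t)\|^2+I(t)$.*

*Proof.* (a) Differentiating (13) gives
$$\partial_j\mathcal R=H''(\Psi)\partial_j\Psi-iX\cdot\partial\partial_j\Psi-i(\partial_jX)\cdot\partial\Psi.$$
The last term is orthogonal to $\xi$ by (15). Differentiating (15) in time and using (16), we obtain
$$\sum_l\big[\omega(\partial_l\Psi,\partial_j\Psi)-\omega(\xi,\partial_l\partial_j\Psi)\big]\alpha_l=\langle\xi,\partial_j\mathcal R\rangle+\langle\mathcal R-S\mathcal N,\partial_j\Psi\rangle.$$
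The matrix is uniformly invertible. The right side is $O(n)$ by (13) and (18).

(b) By (14), (15) and Proposition 5(a), $Q_z(w)\simeq\|w\|^2$. We differentiate $\|w\|^2=\|\xi\|^2$ using (16), and $\langle K_zw,w\rangle$ using (17). The latter is legitimate because $\dot w$ is continuous in $H^{-1}+L^2_{-\kappa}$ and $K_zw$ is continuous in $H^1\cap L^2_\kappa$. The terms are as follows.

- The linear terms are exactly those in (8).
- The terms containing $\mathcal N$, $\mathcal R_z$ or $\Xi$ are $O(n\|w\|)$, by (18) and (a).
- The operator $\mathcal G$ contributes $-2\langle K_zw,i\mathcal Gw\rangle=O(|\alpha|\|w\|\|w\|_{H^1})$.
- Since $\dot z-\epsilon Dz=O(|\alpha|/\epsilon)$ and $\partial_zK_z=O(\epsilon)$, the remaining term is $O(|\alpha|\|w\|^2)$.

Thus $|\frac d{dt}Q_z(w)|\lesssim n\|w\|$, which gives (b).

(c) By (13) and (15), $\langle H'(\Psi),\xi\rangle=\langle\mathcal R,\xi\rangle$. Also $\|f(\Psi+\theta\xi)-f(\Psi)\|\lesssim\|\xi\|+\|\xi\|_V^2$ for $0\le\theta\le1$. Hence
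$$H(\psi)=h+\tfrac12\|\xi\|_V^2+O\big(\rho^2+\|\xi\|^2+\|\xi\|\|\xi\|_V^2\big).$$
Energy conservation gives the first estimate. The second follows from
$$\dot h=\langle H'(\Psi),\Xi\rangle+O(\rho)=O(n). \tag{20}$$

(d) Orthogonality to $\partial_\gamma\Psi=i\Psi$ gives $\|\psi\|^2=\|U\|^2+\|\xi\|^2$, and $\|\psi\|$ is conserved. Now use
$$\|U\|^2=\|\eta\|^2+2m\langle\eta,\zeta\rangle+O(\epsilon^2),\qquad h=\text{const}+\tfrac12(E-\mu)\|U\|^2+O(\epsilon^2).$$
The second formula holds because $U$ is real and radial up to $O(\epsilon^2)$, $U-\eta=O(\epsilon)$, and $\eta$ is a critical point of $\frac12\|\nabla u\|^2+\frac\mu2\|u\|^2-F(u)$. ∎

**Lemma 7.** *Suppose that $\|w\|+\|\mathcal N\|\lesssim\delta$ and $\|w\|_{H^1}\lesssim\delta_1$ on a good interval. With $A=\delta+\epsilon\delta_1$, we have there*
$$I(t)\lesssim(1+t)\big(\delta^{1/2}A^{3/2}+\delta_1A^2\big).$$

*Proof.* Recall that $\rho\le\delta^2$. For $d\ge4$ the claim is immediate from (19), so let $d\le3$.

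We have $|\alpha|\lesssim n\lesssim\delta\lesssim\epsilon$. Hence $\phi_z$ and $\alpha_p\cdot x$ are bounded on the support of $\chi_1$. Also $\|[\Delta,\chi_1]w\|\lesssim\epsilon\delta_1$. Equation (17) therefore gives $\|(i\partial_t+\Delta)(\chi_1w)\|\lesssim A$.

Apply Duhamel's formula and the Strichartz estimate $\|e^{it\Delta}u\|_{L^{6/d}_tL^6_x}\lesssim\|u\|$ [KeT]. On each time interval of length at most one, we get $\|\chi_1w\|_{L^2_tL^6_x}\lesssim A$. Integrate (19) over these intervals and sum. ∎

### Closing the argument

Let $\vartheta=\delta+\epsilon^{3/2}\delta^{1/4}$. Consider a good interval $[0,t_1]$ with $t_1\le c/\vartheta$ and $I(t_1)\le\delta$. Lemma 6 and (18) give
$$\|\xi\|+\|\xi\|_V^2+\|\mathcal N\|+|\alpha|\lesssim\delta,\qquad|m(t)-m(0)|\lesssim\epsilon^2,\qquad|E(t)-E(0)|\lesssim\epsilon^2+\delta.$$
Lemma 7 with $\delta_1=\delta^{1/2}$ then gives
$$I(t)\le C(1+t)\delta\vartheta. \tag{21}$$
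The constant $C$ is independent of $c$. So $I(t_1)\le\delta/2$ if $c$ and $\epsilon$ are small.

All the conditions imposed on the interval now hold with room to spare. In particular $|m|\le(\Lambda-1)\epsilon$ and $E\le E_0+1$. Since $\dot\sigma$ is bounded, continuation extends the interval to $[0,c/\vartheta]$. The displayed bounds prove Theorem 2. ∎

## 6. Proof of Theorem 1(i)

Use Theorem 2 with $\rho=\epsilon^5$, with $C_0+1$ in place of $C_0$, and with $\delta$ replaced by the comparable number $\epsilon_0+C\epsilon^2$. Since $\delta\ge\epsilon^2$, we have $\vartheta\le2\delta$ and $\rho\le\epsilon\delta^2$. Thus $[0,T]$ is good, and by (21),
$$\|\xi\|+|m|+|\alpha|\lesssim\delta,\qquad I(t)\lesssim(1+t)\delta^2. \tag{22}$$

We have $\|\Psi-S\eta\|_V\lesssim\delta$ and $|\alpha|\lesssim\|\xi\|_V^2+\rho$. It therefore suffices to deduce $\|\xi\|_V\lesssim\ell$ from (22). Lemma 6(c) already gives $\|\xi\|_V\lesssim\delta(1+t)^{1/2}$.

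For the other bound, let $y=1+\delta^{-2}\|\xi\|_V^2$ and $P(u)=\frac12\langle-i\nabla u,u\rangle$. We use Ehrenfest's identity
$$\frac d{dt}P(\psi)=-\frac12\int\nabla V|\psi|^2.$$
It holds in the energy class, by approximating $\nabla$ with difference quotients, since $|\nabla V|\lesssim1+V$ and $f(\psi)\in L^2$.

Put $\Pi=P(\psi)-P(\Psi)=P(\xi)+\langle-i\nabla\Psi,\xi\rangle$. By (14) and (15),
$$|\Pi|\lesssim\delta(\|\xi\|_V+\epsilon^3)\lesssim\delta^2y^{1/2}.$$
By (16), Ehrenfest's identity and mass conservation,
$$\langle-i\nabla\Psi,\Xi\rangle=-\dot\Pi-\tfrac12\int\nabla V(|\psi|^2-|\Psi|^2)+O(\rho),\qquad\langle\Psi,\Xi\rangle=-\tfrac12\tfrac d{dt}\|\xi\|^2+O(\rho).$$
With $\lambda=\mu+|p|^2-V(a)$, the ground state equation gives
$$H'(\Psi)=2p\cdot(-i\nabla\Psi)-\lambda\Psi+O_{L^2}(\epsilon).$$
Insert these formulas into (20), and note that $|\dot p|+|\dot\lambda|\lesssim\epsilon$. The function $\tilde h=h+2p\cdot\Pi-\frac\lambda2\|\xi\|^2$ then satisfies
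$$\Big|\frac{d\tilde h}{dt}\Big|\lesssim\epsilon n+\epsilon\delta^2y^{1/2}+|\langle\nabla V\,\Psi,\xi\rangle|+\int|\nabla V||\xi|^2.$$

To estimate the third term, write
$$\nabla V(a+x)=\epsilon\nabla W(q)+\epsilon^2\nabla^2W(q)x+\epsilon\partial_qR_q(x).$$
By (14) and (15), $\langle U,w\rangle=0$ and $\langle xU,w\rangle=O(\epsilon^2\delta)$. With (3), the third term is $O(\epsilon^3\delta)=O(\epsilon\delta^2)$. By (W) and Hölder's inequality, the fourth term is $O(\epsilon\delta^2y^{1-1/r})$.

Integrate, and use (22), Lemma 6(c), $r\ge2$ and $y\ge1$. This gives
$$y(t)\lesssim y(t)^{1/2}+\epsilon\int_0^ty^{1-1/r}.$$
Absorb $y^{1/2}$ by Young's inequality and compare with the corresponding differential equation. We obtain $y(t)\lesssim(1+\epsilon t)^r$, as required. ∎

## 7. Proof of Theorem 1(ii)

Now $d=1$, $f(\psi)=2|\psi|^2\psi$ and $\eta=\eta_\mu=\sqrt\mu\operatorname{sech}(\sqrt\mu x)$. Keep $\rho$ and $\delta$ as in Section 6. By that section, it suffices to show that $[0,c\epsilon^{-2}]$ is good and that (22) holds on it.

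We use three classical facts [FT] about the Zakharov–Shabat operator
$$\mathsf Z_u=\begin{pmatrix}i\partial_x&-iu\\-i\bar u&-i\partial_x\end{pmatrix}.$$

1. For $u=\eta_\mu$, the number $i\sqrt\mu/2$ is an isolated, algebraically simple eigenvalue.
2. The eigenvalues are constant along Schwartz solutions of (1) with $V=0$.
3. For Schwartz $u$, the eigenvalues $\lambda_j$ in the upper half-plane satisfy $4\sum_j\operatorname{Im}\lambda_j\le\|u\|^2$.

We also use the fact that, for this equation, the linearized operator $\mathcal H$ has no nonzero eigenvalues [Ka; see also CGNT].

**A conserved functional.** For $u$ near $\eta$ in $L^2$, the operator $\mathsf Z_u$ depends real-analytically on $u$ as a map $H^1_\kappa\to L^2_\kappa$. For small $\kappa$, perturbation theory gives a real-analytic eigenvalue $\lambda(u)$ near $i\sqrt\mu/2$ and eigenfunction $(\varphi_1,\varphi_2)\in H^1_\kappa$. Its derivative is
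$$\lambda'(u)w=-i\,\frac{\int(w\varphi_2^2+\bar w\varphi_1^2)}{2\int\varphi_1\varphi_2}.$$
Set
$$\mathcal B(u)=4\operatorname{Im}\lambda(u),\qquad\mathcal A(u)=\|u\|^2-\mathcal B(u).$$
The gradient $\mathcal B'$ is smooth from a small $L^2$ ball around $\eta$ into $H^1_\kappa$.

By fact 3 and density, $\mathcal A\ge0$, and $\lambda(u)$ is the only eigenvalue with imaginary part greater than $\sqrt\mu/3$. The operator $\mathsf Z_{Su}$ is unitarily equivalent to $\mathsf Z_u-p/2$. Hence $\mathcal A$ extends to an $S$-invariant functional near the orbit of $\eta$. It vanishes on the nearby solitons, so $\mathcal A'$ vanishes there too, and $\mathcal A''(\eta)Z=0$. By fact 2, gauge invariance and density,
$$\langle\mathcal A'(u),i(-u''+\mu u-f(u))\rangle=0\qquad(u\in H^1). \tag{23}$$

The operator $\mathcal A''(\eta)=2-\mathcal B''(\eta)$ is nonnegative, and $\mathcal B''(\eta)$ is compact. Expanding (23) to second order shows that the quadratic form of $\mathcal A''(\eta)$ is conserved by $i\dot w=\mathcal Lw$. Its finite-dimensional kernel is therefore invariant under this flow, and its complexification is spanned by generalized eigenvectors of $\mathcal H$. These all lie in $Z$, because zero is the only eigenvalue and $\mathcal H$ is injective on $\mathfrak h\cap H^2$. Consequently
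$$\langle\mathcal A''(\eta)w,w\rangle\simeq\|w\|^2\quad\text{if }\omega(w,Z)=0. \tag{24}$$

**The relative functional.** On a good interval define
$$\mathcal F=\mathcal A(\psi)-\mathcal A(\Psi)-\langle\mathcal A'(\Psi),\xi\rangle.$$
By (14), (15) and (24), $\mathcal F\simeq\|\xi\|^2$. Let $\mathcal P(\psi)=\langle\mathcal A'(\psi),-iH'(\psi)\rangle$. By (23) and invariance under phases and boosts,
$$\mathcal P(Su)=\langle\mathcal B'(u),iR_qu\rangle.$$
By (3), the second derivative of this expression with respect to $u\in L^2$ is $O(\epsilon^2)$. From (16),
$$\dot{\mathcal F}=\big[\mathcal P(\psi)-\mathcal P(\Psi)-\mathcal P'(\Psi)\xi\big]-\langle\mathcal A'(U),i\mathcal N\rangle-\langle\mathcal A''(\Psi)(i\mathcal R+\Xi),\xi\rangle.$$
We estimate the three terms.

- The bracket is $O(\epsilon^2\|\xi\|^2)$.
- Since $U=\eta_{\mu+m}+O(\epsilon^2)$ in $L^2_\kappa$, we have $\|\mathcal A'(U)\|_{L^2_\kappa}\lesssim\epsilon^2$. By (18), the second term is $O(\epsilon^2n)$.
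- By (14) and $\mathcal A''(\eta)Z=0$, the third term is $O((\rho+\epsilon n)\|\xi\|)$.

Also $\rho\|\xi\|\le\epsilon^2\|\xi\|^2+\epsilon^{-2}\rho^2\lesssim\epsilon^2n$. Writing $M(t)=\sup_{[0,t]}\|\xi\|$, we conclude that
$$M(t)^2\lesssim\delta^2+\epsilon\big(\epsilon+M(t)\big)I(t). \tag{25}$$

**Bootstrap.** Consider a good interval $[0,t_1]$ with $t_1\le c\epsilon^{-2}$ and $I(t_1)\le\theta\delta^2\epsilon^{-2}$, where $0<\theta\le1$. Since $\delta\lesssim\epsilon$, (25) gives $M\lesssim\delta$. Lemma 6(c),(d) then give
$$\|\xi\|_V\lesssim\delta/\epsilon,\qquad\|\xi\|_V^2+|E(t)-E(0)|\lesssim\epsilon^2+\theta,\qquad|m(t)-m(0)|\lesssim\epsilon^2.$$
Fix $\theta$ so small that the conditions for a good interval hold with room to spare.

In one dimension $\|\mathcal N\|\lesssim\|w\|_\infty\|w\|\lesssim\delta$, so $|\alpha|\lesssim\delta$. Lemma 7 with $\delta_1=\delta/\epsilon$ gives $I(t)\le C(1+t)\delta^2$. For small $c$ this is at most $\frac12\theta\delta^2\epsilon^{-2}$. Continuation shows that $[0,c\epsilon^{-2}]$ is good and that (22) holds there. ∎
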